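\documentclass[aps,prl,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\br}{\langle}
\newcommand{\kt}{\rangle}
\newcommand{\ta}{\theta}
\newcommand{\eps}{\epsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{On the exact rate at which the eigenvalues of products of random matrices\\ become real, and a connection to Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A product of two real $2\times2$ Gaussian matrices has real eigenvalues with probability $\pi/4$, and in long products all the eigenvalues tend to be real. Here we consider $K$ independent, identically distributed $n$ dimensional factors with an {\it arbitrary} density, assuming nothing about moments, symmetry or support. The probability of exactly $l\ge1$ complex pairs is found up to a factor $1+o(1)$ as $K\to\infty$. Along either parity of $K$ it vanishes or is asymptotic to $cK^{-l/2}e^{-\gamma K}$, and $\gamma$ is identified as a generalized Lyapunov exponent. The phases of the surviving complex eigenvalues have a universal law. A singular component of the distribution is allowed under a strict inequality, and an example shows that the result can fail at equality. The starting point is an exact identity whose simplest case gives the value $\pi/4$.
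\end{abstract}

\maketitle

Long products of random matrices describe the stability of chaotic orbits and transport through disordered media \cite{CPV}. The moduli of their eigenvalues are governed by the Lyapunov exponents and are well understood \cite{BQ}. Whether the eigenvalues are real is a finer question. It decides, for instance, whether an unstable orbit also spirals.

Let $p^{(K)}_{n,k}$ be the probability that a product of $K$ independent $n\times n$ matrices has $k$ real eigenvalues, and let $E^{(K)}_n$ be their expected number. For one matrix from the real Ginibre ensemble $p^{(1)}_{n,n}=2^{-n(n-1)/4}$ \cite{Edelman}. Lakshminarayan \cite{L} proved that $p^{(2)}_{2,2}=\pi/4$, which solves a problem on optimal entanglement. He observed numerically that $p^{(K)}_{n,n}\to1$ and that $n-E_n^{(K)}$ behaves like $e^{-\gamma_nK}$, and asked whether $\gamma_n$ is connected to Lyapunov exponents. Forrester \cite{F} proved the limit by means of a determinant formula, later extended to all $k$ \cite{FI}. The Gaussian mean $E^{(K)}_n$ has also been found for large $n$ \cite{Simm,AB}.

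Much less is known away from the solvable ensembles. The limit $p^{(K)}_{n,n}\to1$ has been proved for isotropic matrices \cite{NKR} and for independent entries with an atom \cite{TRR}. For Zariski dense laws with an exponential moment, the large deviation estimates of \cite{BQ} give an exponential bound with an unspecified rate. Simulations with uniform, Laplace and Cauchy entries show a rate that depends on the distribution \cite{HJL}. Precise large deviations are available for norms of products \cite{XGL}, but to our knowledge neither the rate nor the prefactor of $p^{(K)}_{n,k}$ has been determined for general laws. Both are found below, for every $n$ and $k$.

Let $X_1,X_2,\ldots$ be i.i.d.\ invertible real $n\times n$ matrices, let $P_K=X_K\cdots X_1$, and write $\br\cdot\kt$ for expectation. List the eigenvalues of a matrix by decreasing modulus, with conjugates adjacent and with non-real pairs first in case of a tie. Its {\it pattern} is the set $J$ of positions at which a non-real pair begins. If $q_J^{(K)}$ is the probability that $P_K$ has pattern $J$, then $p^{(K)}_{n,n-2l}=\sum_{|J|=l}q^{(K)}_J$. With $a_1\ge\dots\ge a_n$ the singular values, define the generalized Lyapunov exponent $\gamma_J$ by
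\beq
\label{gamma}
e^{-\gamma_J}=\limsup_{K\to\infty}\,\br W(P_K)\kt^{1/K},\qquad W=\prod_{j\in J}\sqrt{\frac{a_{j+1}}{a_j}} .
\eeq
It is finite, as one sees by requiring every factor to have bounded condition number.

Let $\delta_K$ be the mass of the singular part of the law of $P_K/\|P_K\|$ on the unit sphere of the Frobenius norm. Call $J$ {\it admissible} if for some $K$ the absolutely continuous part of this law gives positive probability to the pattern $J$. For any other pattern $q^{(K)}_J\le\delta_K$. The only hypothesis on the law is that
\beq
\label{hyp}
\delta_m<e^{-m\gamma_J}\quad\mbox{for some } m\ge1 .
\eeq
This is automatic if $X_1$, or merely some $P_m/\|P_m\|$, has a density.

The main result is the following. {\it Let $J$ be admissible, with $l=|J|\ge1$, and assume Eq.~(\ref{hyp}). Then the upper limit in Eq.~(\ref{gamma}) is a limit, $\gamma_J>0$, and as $K\to\infty$}
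\beq
\label{main}
q^{(K)}_J=\bigl(N_K+o(1)\bigr)\,e^{-\gamma_JK}\prod_{j\in J}\sqrt{\frac{2}{\pi\sigma_j^2K}} ,
\eeq
{\it where the numbers $\sigma_j>0$ are given by Eq.~(\ref{sigma}). Moreover:}
\begin{enumerate}
\item[(a)] {\it $N_K$ depends only on the parity of $K$. For even $K$ it is one of $1,2,4,\ldots,2^l$. For odd $K$ it has the same value, or else it is zero and $q_J^{(K)}\le\delta_K$ for all odd $K$.}
\item[(b)] {\it $N_K=1$ if the absolutely continuous part of some $P_m/\|P_m\|$ has an almost everywhere positive density.}
\item[(c)] {\it Given the pattern $J$, and along the $K$ with $N_K\ne0$, the cosines of the arguments of the $l$ pairs become independent and uniform on $[-1,1]$.}
\end{enumerate}

Suppose in particular that some $P_m/\|P_m\|$ has a density. Then along even $K$, and along odd $K$, each of the following quantities is eventually zero or satisfies
\beq
\label{cor}
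p^{(K)}_{n,n-2l}\sim c_{n,l}\,K^{-l/2}e^{-\gamma_{n,l}K},\qquad n-E^{(K)}_n\sim 2c_{n,1}\,K^{-1/2}e^{-\gamma_{n,1}K}.
\eeq
Here $c_{n,l}>0$, and $\gamma_{n,l}$ is the least $\gamma_J$ among the patterns of size $l$ that occur for large $K$ of that parity. For independent entries with a density that is positive near zero, such as the three cases simulated in \cite{HJL}, all patterns occur and parity plays no role. Thus the exponential law observed in \cite{L,HJL} holds, with a universal correction $K^{-1/2}$. When $\ln\|X_1^{\pm1}\|$ are integrable, Jensen's inequality relates the rate to the ordinary Lyapunov exponents $\Lambda_j$ by $\gamma_J\le\frac12\sum_{j\in J}(\Lambda_j-\Lambda_{j+1})$.

The proof starts from a count of invariant flags. This is the device of Dedieu and Shub \cite{DS}, used for real invariant subspaces in \cite{ACSS}. It is combined with the transfer operator method of Nagaev and Guivarc'h \cite{HH}. The operators are close to those in Bougerol's local limit theorem \cite{Bougerol}, and the reflection symmetry that they enjoy is familiar from the generalized Lyapunov exponents of $2\times2$ matrices \cite{Vanneste,CTT}. Examples follow Eq.~(\ref{rest}), and can be read first.

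Fix $J$. Let $\OO$ be the orthogonal group, and let $H\subset\OO$ consist of the block diagonal matrices with $2\times2$ blocks at the positions $(j,j+1)$, $j\in J$, and $1\times1$ blocks elsewhere. Let $M\subset H$ be the diagonal sign matrices and $Z\subset M$ those that are scalar on each block. Haar measures on compact groups have mass one, and $|A|$ is the measure of $A\subset\OO$. For $g$ invertible and $u\in\OO$ write the QR decomposition as $gu=(g\cdot u)R(g,u)$, with $g\cdot u\in\OO$ and $R$ upper triangular with positive diagonal. Put
\beq
s_i(g,u)=\ln\frac{R_{ii}}{R_{i+1,i+1}},\qquad s_J=(s_j)_{j\in J},\qquad w(g,u)=\exp\Bigl(-\frac12\sum_{j\in J}s_j\Bigr).
\eeq
Since $R(g'g,u)=R(g',g\cdot u)R(g,u)$, the $s_i$ add along a product. The cosets $uH$ are partial flags, and $g$ maps $uH$ onto $(g\cdot u)H$. For $z\in M$ one has $g\cdot(uz)=(g\cdot u)z$ and $s_i(g,uz)=s_i(g,u)$.

Let $\GG$ be the open set of invertible matrices with pattern $J$ in which only the two members of a pair have equal modulus. For $g\in\GG$ there is exactly one coset $uH$ such that $u^{-1}gu$ is block upper triangular with the moduli decreasing from block to block. This is the {\it attracting coset} of $g$. For a matrix $B\in\GG$ of this triangular form let $\Psi(B)=\prod(1-\lambda'/\lambda)$, the product being over eigenvalues with $\lambda$ in an earlier block than $\lambda'$. Set $\Psi=0$ on all other block triangular matrices, so that $0\le\Psi\le2^{n^2}$. Then for every invertible $g$ and every bounded measurable $F$,
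\beq
\label{exact}
\int_\OO F(k)\,\one_\GG(kg)\,dk=\int_\OO du\int_H dh\;F\bigl(uh(g\cdot u)^{-1}\bigr)\,\Psi\bigl(hR(g,u)\bigr).
\eeq
Indeed $kg$ fixes $uH$ exactly when $k=uhv^{-1}$, with $v=g\cdot u$ and $h\in H$, and then $u^{-1}kgu=hR(g,u)$. Choosing $u$ locally as a smooth function of its coset gives
\[
u^{-1}(dk\,k^{-1})u=u^{-1}du-h(v^{-1}dv)h^{-1}+dh\,h^{-1}.
\]
Modulo the Lie algebra of $H$ this is $(1-D)u^{-1}du$, where $D$ is the derivative of the action of $kg$ at the fixed coset. The eigenvalues of $D$ are the ratios $\lambda'/\lambda$. The Jacobian of $(uH,h)\mapsto k$ is therefore $|\det(1-D)|$, which equals $\Psi$ at an attracting coset. The area formula now gives Eq.~(\ref{exact}).

For Ginibre factors $kP_K$ has the law of $P_K$, so $q^{(K)}_J=\br\Psi(hR)\kt$ for all $n$, $J$ and $K$. Here $R$ is a product of $K$ independent triangular matrices whose diagonals are independent chi variables $\chi_n,\ldots,\chi_1$. The simplest case is $n=2$, $J=\emptyset$, where $\Psi=\one\{R_{11}>R_{22}\}(1\pm R_{22}/R_{11})$ and the sign averages out. Thus $p^{(2)}_{2,2}$ is the probability that $\chi_1\chi_1'<\chi_2\chi_2'$. The variable $x=\chi_1/(\chi_1^2+\chi_2^2)^{1/2}$ is uniform on $[0,1]$, and the condition reads $x^2+x'^2<1$. The value $\pi/4$ of \cite{L} appears as the area of a quarter disc.

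To go beyond invariant ensembles, some facts about $2\times2$ blocks are needed. Let $t_j(g,u)\ge0$ be the logarithm of the ratio of the singular values of the block of $R(g,u)$ at $j\in J$. It depends only on $g$ and $uH$. On this coset $g$ acts block by block, as a $2\times2$ matrix acts on directions in the plane, and its Jacobian is $\prod_{j\in J}e^{-s_j}=w^2$. As $u$ runs through the coset the $s_j$ are independent, and $e^{s_j}=\cosh t_j+\sinh t_j\cos2x$ with $x$ a uniform angle. Hence for $t_j>0$ the density of $s_j$ is $e^{s/2}D_{t_j}(s)$, where
\beq
\label{dens}
D_t(s)=\frac{1}{\pi\sqrt{2(\cosh t-\cosh s)}},\qquad |s|<t .
\eeq
Note that $D_t$ is even, and that $e^{-s_j}$ has mean one. Now multiply the block, normalized to determinant one, by $h\in O(2)$. A reflection gives real eigenvalues. A rotation by $\psi$ gives a half trace of the form $\cosh(t_j/2)\cos(\psi-\psi_0)$. So for $t_j>0$,
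\beq
\label{ell}
\mbox{Prob}_h(\mbox{the block becomes non-real})=\frac1\pi\arcsin\frac{1}{\cosh(t_j/2)}=\mbox{Prob}_u(s_j<0).
\eeq

The weights $w$ and $W$ are comparable on average. For any $A\subset\OO$ with $|A|>0$ and any $\eps\in(0,1)$,
\beq
\label{compare}
c_A\,W(g)\le\int_A w(g,u)\,du\le C_\eps\,W(g)^{1-\eps}.
\eeq
To see this let $g=k\,\mbox{diag}(a_i)\,k'$, and let $\Delta_j$ be the modulus of the leading $j\times j$ minor of $k'u$, with $\Delta_0=1$. The Cauchy--Binet formula gives $\Delta_j\le R_{11}\cdots R_{jj}/(a_1\cdots a_j)\le1$, so that
\[
W\prod_{j\in J}(\Delta_{j-1}\Delta_{j+1})^{1/2}\le w\le W\prod_{j\in J}\Delta_j^{-1}.
\]
All the $\Delta_j$ are bounded below outside a set of measure $|A|/2$, which gives the lower bound. Next, $\int_\OO\prod_j\Delta_j^{-b_j}du$ is finite when every $b_j<1$. This is the convergence of the Gindikin--Karpelevich integral (\cite{Helgason}, Ch.~IV, Theorem 6.14, with the change of variables of Ch.~I, Theorem 5.20). Thus $\int w^{1-\eps}du\le CW^{1-\eps}$. As $\int w^2du=1$, H\"older's inequality gives $\int w\,du\le CW^{(1-\eps)/(1+\eps)}$, which is the upper bound.

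The proof of Eq.~(\ref{main}) now takes five steps. Throughout, $c$ and $C$ are positive constants that may change from line to line.

The first step is to extract a smooth part of the law and to find the flags that it can reach. Multiplying each factor by an independent lognormal scalar changes nothing in the statement. After this is done, $\delta_K$ is the singular mass of the law $\mu_K$ of $P_K$ itself. Call a measure {\it regular} if it has a continuous, compactly supported density with respect to the Haar measure $dy$ of $GL_n(\mathbb R)$. For each $\eps>0$ there are an $m$ and a splitting into positive measures
\beq
\label{split}
\mu_m=\alpha+\beta,\qquad\alpha\mbox{ regular},\qquad\|\beta\|\le\eps\,e^{-m\gamma_J}.
\eeq
Indeed, take $m_1$ as in Eq.~(\ref{hyp}) and expand $\mu_{m_1}^{*r}$ in absolutely continuous and singular parts. The terms with at most one absolutely continuous factor have mass at most $\delta_{m_1}^r+r\delta_{m_1}^{r-1}=o(e^{-rm_1\gamma_J})$. Every other term is a convolution of two integrable functions. Truncating both shows that it is an increasing limit of regular measures.

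Let $U_K$ be the open set of matrices near which $\mu_K$ dominates a positive multiple of $dy$. Then $U_K\subset\supp\mu_K$, and both $U_K\supp\mu_r$ and $(\supp\mu_r)U_K$ lie in $U_{K+r}$. If the absolutely continuous part of $\mu_K$ charges $\GG$, its support contains a matrix whose cube is in $\GG$. Its third convolution power is an increasing limit of regular measures, so $U_{3K}$ meets $\GG$.

Consider any $g\in U_p\cap\GG$, with attracting coset $\eta=u_0H$. Iteration of $g$ draws an open dense set of cosets to $\eta$. For any coset $\eta'$ the open set $U_p\cdot\eta'$ meets this basin, and a power of $g$ then brings one of its points into the neighbourhood $U_p^{-1}\cdot\eta$ of $\eta$. So the open sets $U_{rp}^{-1}\cdot\eta$ cover $\OO/H$. They increase with $r$ because $g$ fixes $\eta$. By compactness, for large $r$ {\it every} coset is carried to $\eta$ by some element of $U_{rp}$.

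Next perturb the blocks of $u_0^{-1}gu_0$ so that the arguments of the pairs become multiples of $2\pi/d$ with $d$ odd, and take the $d$th power. The result is a matrix $g'\in U_{dp}$ that fixes $\eta$ and has scalar diagonal blocks of strictly decreasing modulus. Its $2\times2$ blocks can be multiplied by arbitrary small rotations without leaving $U_{dp}$, and products of many such matrices realize all rotations. So for large $r$ the set $U_{rdp}\cdot v$ meets $v'M$ for all $v,v'\in\eta$.

Since $J$ is admissible, such a $g$ exists. Fix one and put $\Omega=\bigcup_KU_K\cdot\eta$. This is an open union of cosets, and the last two paragraphs give:
\begin{enumerate}
\item[(i)] every matrix in $\supp\mu_K$ maps $\Omega$ into itself;
\item[(ii)] $\Omega$ contains the attracting coset of every matrix in every $U_K\cap\GG$;
\item[(iii)] for each $v\in\Omega$ there is a $K$ such that $U_K\cdot u$ meets $vM$ for all $u\in\OO$.
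\end{enumerate}

The second step is the spectral theory of the transfer operator. Let $\BB$ be the Banach space of functions on $\Omega$ with $\phi(uz)=\phi(u)$ for $z\in Z$ and with finite norm
\[
\|\phi\|=\operatorname*{ess\,sup}_{u\in\Omega}\Bigl(\int_H|\phi(uh)|^2dh\Bigr)^{1/2}.
\]
For a positive measure $\nu$ dominated by some $\mu_r$, and for $\ta\in\mathbb R^J$, define
\beq
T_{\nu,\ta}\,\phi(u)=\int\nu(dg)\,w(g,u)\,e^{i\ta\cdot s_J(g,u)}\,\phi(g\cdot u),\qquad T_\ta=T_{\mu_1,\ta},\quad T=T_0 .
\eeq
Convolution of measures corresponds to composition of operators. Because $w^2$ is the Jacobian on a coset, $\|T_{\nu,\ta}\|\le\|\nu\|$. This is why no moments are needed. By dominated convergence $T_\ta$ is norm continuous in $\ta$. The space splits into invariant subspaces $\BB_\tau$, on which $\phi(uz)=\tau(z)\phi(u)$ for $z\in M$, one for each of the $2^l$ characters $\tau$ of $M/Z$. The trivial character gives $\BB_1$. If $\phi\in\BB_\tau$ then $|\phi|\in\BB_1$ and $|T_\ta\phi|\le T|\phi|$.

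Let $\rho$ be the spectral radius of $T$ on $\BB_1$, and hence on $\BB$. By Eq.~(\ref{compare}), $\rho\ge e^{-\gamma_J}$. A regular measure gives an operator with a continuous kernel, which is compact. So by Eq.~(\ref{split}) the essential spectral radius of $T$ is less than $\rho$. A positive operator on a Banach lattice with this property has $\rho$ as an eigenvalue, with a positive eigenvector and a positive eigenfunctional (the Krein--Rutman theorem \cite{Schaefer}). Denote these, on $\BB_1$, by $\phi_0$ and $\LL$. Further,
\beq
\label{pos}
\mbox{if } 0\le\phi\in\BB_1\mbox{ and }\phi\ne0,\mbox{ then } T^K\phi\ge c>0\mbox{ for some }K .
\eeq
To see this apply (iii) to a point $v$ in the essential support of $\phi$. It bounds $T^K\phi$ below near each $u\in\OO$, and $\OO$ is compact. In particular $\phi_0\ge c$. Also $\LL(1)>0$: otherwise $\LL$ would vanish on bounded functions, and $\rho^m\LL=\LL T_{\beta,0}$ would contradict Eq.~(\ref{split}). By Eq.~(\ref{pos}), $\LL$ is then strictly positive.

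Suppose that $T\phi=\zeta\rho\phi$ with $|\zeta|=1$ and $0\ne\phi\in\BB_\tau$. Then $T|\phi|\ge\rho|\phi|$, and applying $\LL$ shows that this is an equality. If $\zeta=1$ and $\phi\in\BB_1$ is real, its positive and negative parts both satisfy the eigenvalue equation, and by Eq.~(\ref{pos}) one of them vanishes. Thus $\LL$ annihilates no eigenvector, and $\rho$ is algebraically simple on $\BB_1$. In general, therefore, $|\phi|$ is a multiple of $\phi_0$. Equality in the triangle inequality shows that $\omega=\phi/|\phi|$ obeys
\beq
\label{omega}
\omega(P_K\cdot u)=\zeta^K\omega(u)\quad\mbox{almost surely, for almost every } u .
\eeq
If $\tau$ is trivial, apply Eq.~(\ref{pos}) to the indicator of the set where $\omega$ lies in a small disc. It follows that $\omega$ is constant and $\zeta=1$. So $\rho$ is the only eigenvalue of its modulus on $\BB_1$, and $\int_\Omega T^K1\,du\sim c\rho^K$. By Eq.~(\ref{compare}) and Jensen's inequality this integral lies between $c\br W(P_K)\kt$ and $C_\eps\br W(P_K)\kt^{1-\eps}$. Hence the limit in Eq.~(\ref{gamma}) exists and $\rho=e^{-\gamma_J}$.

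Call $\tau$ {\it peripheral} if $\BB_\tau$ has an eigenvalue $\zeta_\tau\rho$ with $|\zeta_\tau|=1$. By Eq.~(\ref{omega}), multiplication by $\omega$ then conjugates $T_\ta$ on $\BB_\tau$ to $\zeta_\tau T_\ta$ on $\BB_1$, for every $\ta$. So this eigenvalue is simple and unique. As $\BB_\tau$ is closed under complex conjugation, $\zeta_\tau=\pm1$. Multiplying the functions $\omega$ shows that the peripheral characters form a group on which $\tau\mapsto\zeta_\tau$ is a homomorphism. With $\Pi^\tau$ the rank one spectral projections, put
\beq
\Pi_K=\sum_{\tau\ {\rm peripheral}}\zeta_\tau^K\,\Pi^\tau,\qquad N_K=\mbox{tr}\,\Pi_K=\sum_{\tau\ {\rm peripheral}}\zeta_\tau^K .
\eeq
This $N_K$ takes the values listed in (a). If $q_J^{(K)}>\delta_K$ for an odd $K$, the first step gives $g'\in U_{dp}$ with $dp$ odd and $g'\cdot u_0\in u_0Z$, where $u_0\in\Omega$. Then $\omega(u')=\zeta_\tau\,\omega(u)$ for almost all $u,u'$ near $u_0$, so every $\zeta_\tau$ is $1$. This proves (a). Under the assumption of (b), Eq.~(\ref{omega}) forces $\omega$ to be constant, so only the trivial character is peripheral. This proves (b).

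The third step concerns the dependence on $\ta$. Fix a splitting (\ref{split}) with $\eps=1/2$, and let $f$ be the density of $\alpha$. For fixed $u$ the substitution $y=vRu^{-1}$ gives $dy=dv\,dR$, where $dR$ is the right Haar measure of the triangular group. The law of $(P_m\cdot u,R(P_m,u))$ thus dominates $f(vRu^{-1})\,dv\,dR$. Consequently
\beq
\label{minor}
\mbox{the law of }\bigl(P_m\cdot u,\,(s_i(P_m,u))_{i<n}\bigr)\mbox{ dominates }c\,\one_{\mathcal A}(u,v)\,dv\;\one_{\mathcal Q}(x)\,dx .
\eeq
Here $\mathcal Q\subset\mathbb R^{n-1}$ is a cube, and $\mathcal A\subset\Omega\times\Omega$ is a nonempty open set which can be taken invariant under the diagonal action of $M$. Let $V$ be the operator with kernel $\one_{\mathcal A}$. The characteristic function of a density has modulus at most $1-c\min(1,|\ta|^2)$. Using this on the component (\ref{minor}), and the triangle inequality on the rest, gives
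\[
|T_\ta^m\phi|\le\bigl(T^m-c\min(1,|\ta|^2)V\bigr)|\phi| .
\]
For small $\eps$ the operator $T^m-\eps V$ is positive. By analytic perturbation theory its dominant eigenvalue on $\BB_1$ is $\rho^m-\eps\,\LL(V\phi_0)/\LL(\phi_0)+O(\eps^2)$, and $\LL(V\phi_0)>0$. Iterating therefore yields, for all $\ta$ and $K$,
\beq
\label{decay}
\|T_\ta^K\|\le C\rho^K\exp\bigl(-cK\min(1,|\ta|^2)\bigr).
\eeq

For small $\ta$, the operator $T_\ta$ has a simple dominant eigenvalue $\rho(\ta)$ on $\BB_1$, with a continuous projection. Without moments $T_\ta$ need not be differentiable, so the smoothness of $\rho(\ta)$ requires an argument. Near $\ta=0$,
\[
Y_K(\ta):=\int_\Omega T_\ta^K1\,du=A(\ta)\rho(\ta)^K+O(\rho^Ke^{-c_1K}),
\]
with $A$ continuous, $A(0)>0$ and $c_1>0$. By Eq.~(\ref{dens}), $Y_K$ is even in each $\ta_j$, and hence real. Averaging over cosets also gives $\br\int_\Omega w\,e^{|s_j|/2}du\kt\le2$ at $g=P_K$. Splitting the integral at $\max_j|s_j|=CK$ then shows that the derivatives of $Y_K$ of order $r\le3$ are $O(K^r\rho^K)$. On a cube about $0$ so small that $|\rho(\ta)|\ge\rho e^{-\eps}$ and $|A(\ta)|\ge A(0)/2$, one obtains for large $K$
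\[
\|Y_{K+1}/Y_K-\rho(\cdot)\|_{C^0}\le Ce^{-(c_1-\eps)K},\qquad\|Y_{K+1}/Y_K\|_{C^3}\le CK^3e^{4\eps K}.
\]
Take $\eps<c_1/9$ and apply $\|F\|_{C^2}\le C\|F\|_{C^0}^{1/3}\|F\|_{C^3}^{2/3}$ to successive differences. It follows that $Y_{K+1}/Y_K$ converges in $C^2$. Thus $\rho(\ta)$ is real, $C^2$ and even in each variable, so that
\beq
\label{sigma}
\rho(\ta)=e^{-\gamma_J}\Bigl(1-\frac12\sum_{j\in J}\sigma_j^2\ta_j^2+o(|\ta|^2)\Bigr).
\eeq
By Eq.~(\ref{decay}) every $\sigma_j^2$ is positive. The non-peripheral subspaces have spectral radius below $\rho$, uniformly for small $\ta$. Hence for each fixed $\ta$,
\beq
\label{clt}
\Bigl\|\rho^{-K}T^K_{\ta/\sqrt K}-e^{-\frac12\sum\sigma_j^2\ta_j^2}\,\Pi_K\Bigr\|\to0 .
\eeq
In particular $s_J/\sqrt K$ is asymptotically Gaussian under the normalized weight $w$. So $1\ge\br\int_\Omega w\,w^{-1}du\kt\ge c\rho^Ke^{\sqrt K}$ for large $K$, which proves that $\gamma_J>0$.

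The fourth step is a local limit theorem for the measures
\[
\mm_K(dg,du)=K^{l/2}\rho^{-K}\,w(g,u)\,\mu_K(dg)\,\one_\Omega(u)\,du .
\]
Let $Q\subset\mathbb R^J$ be a unit cube, let $A\subset\Omega$, and let $\nu$ be dominated by some $\mu_r$. Majorize $\one_Q$ by a translate of a fixed nonnegative integrable function whose Fourier transform has compact support. Fourier inversion, the bound $|\int_A\phi\,du|\le|A|^{1/2}\|\phi\|$ and Eq.~(\ref{decay}) give
\beq
\label{upper}
\int(\nu*\mu_K)(dg)\int_Aw\,\one\{s_J\in Q\}\,du\le C|A|^{1/2}\,\|\nu\|\,(1+K)^{-l/2}\rho^K ,
\eeq
with $C$ independent of $Q$, $A$, $\nu$ and $K$.

Let $\Phi(u,v,x)$ be continuous on $\OO\times\OO\times\mathbb R^J$ and $Z$-invariant in $v$. Suppose that the norm $\sum_Q\sup_{\OO\times\OO\times Q}|\Phi|$, summed over the unit lattice cubes, is finite. With $\kappa=\prod_{j\in J}(2\pi\sigma_j^2)^{-1/2}$,
\beq
\label{llt}
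\int\Phi(u,g\cdot u,s_J)\,d\mm_K=\kappa\int dx\int_\Omega du\;[\Pi_K\Phi(u,\cdot,x)](u)+o(1).
\eeq
For a product $\Phi_1(u)\Phi_2(v)\Phi_3(x)$, with $\Phi_3$ a Schwartz function whose Fourier transform has compact support, this follows from Fourier inversion and Eq.~(\ref{clt}). Dominated convergence is justified by Eq.~(\ref{decay}). Sums of such products are dense in the stated norm. Both sides are bounded by a constant times that norm, uniformly in $K$, by Eq.~(\ref{upper}). This proves Eq.~(\ref{llt}). In particular, the $\mm_K$-mass of the event that $s_J$ lies in a given box tends to a fixed positive multiple of its volume.

We also need to know that, when $s_J$ is bounded, the blocks are well separated and each is far from a rotation. Precisely, for fixed $L'\ge L>0$ and with $|s_J|=\max_{j\in J}|s_j|$,
\beq
\label{negl}
\mm_K(|s_J|\le L,\ t_j\le L')\to0\quad(j\in J),\qquad\mm_K(|s_J|\le L,\ s_i\le L')\to0\quad(i\notin J).
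\eeq
Call the first quantity $x_K$, and let $y_K$ be the same with $t_j>L'$. Then $x_K+y_K\to c_2L$ for some $c_2>0$. If the range of $s_j$ alone is enlarged to $[-L'',L'']$, the total mass tends to $c_2L''$. On $t_j\le L'$ this enlargement multiplies the mass by at most a constant $C(L,L')$. On $t_j>L'$ it multiplies the mass by at most $(L''+C)/L$, because
\[
D_t(0)\le D_t(s)\le D_t(0)\,(1-e^{|s|-t})^{-1/2},\qquad|s|<t .
\]
So $c_2L''+o(1)\le C(L,L')\,x_K+y_K(L''+C)/L$. Letting $K\to\infty$ and then $L''\to\infty$ gives $\liminf y_K\ge c_2L$. Thus $x_K\to0$.

For the second limit, Eq.~(\ref{upper}) allows us to restrict $u$ to a compact set $A\subset\Omega$. Rotating the columns $i$ and $i+1$ of $u$ traces a circle, on which $e^{-s_i}$ has mean one. On it $R_{ii}R_{i+1,i+1}$ and the other diagonal entries are constant. As $i\notin J$, it follows that $w=w_0e^{bs_i}$, with $w_0$ constant on the circle and $b\in\{0,\frac14,\frac12\}$. So with $a=1+b$ the mean of $we^{-as_i}$ on the circle is $w_0$. Every such circle through a point of $A$ meets $\Omega$ in a set of measure at least $c$. By Markov's inequality $e^{s_i}\ge c/2$ on at least half of that set, so the integral of $w$ over it is at least a constant times $w_0$. Let $S_a$ be the operator on nonnegative functions defined like $T$, but with the weight $we^{-as_i}$. We have shown that
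\[
\int_AS_a^K1\,du\le C\int_\Omega T^K1\,du\le C\rho^K .
\]
The Cauchy--Schwarz inequality in the variable $x$ is strict on the component (\ref{minor}). Applying the ordinary inequality to the rest gives, for $\phi,\phi'\ge0$,
\[
S^m_{a/2}\sqrt{\phi\phi'}\le\sqrt{(T^m-cV)\phi\cdot S_a^m\phi'} .
\]
Iterate this, using the ordinary inequality for the fewer than $m$ factors left over, and integrate over $A$. The bound on the powers of $T^m-cV$ gives $\int_AS^K_{a/2}1\,du\le C\rho^Ke^{-cK}$. Markov's inequality completes the proof of Eq.~(\ref{negl}).

The fifth step returns to the eigenvalues. Let $\FF(g)$ vanish off $\GG$, and on $\GG$ let it be a continuous function $[-1,1]^l\to[0,1]$ of the $l$ cosines. Let $\bar\FF$ be the mean of that function over the cube. Take any splitting (\ref{split}), let $f$ be the density of $\alpha$, and let $\mathcal C=\OO\supp f$, a compact set. For $\nu$ dominated by some $\mu_r$, the invariance of $dy$ gives
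\[
(\alpha*\nu)(\FF)=\int\nu(dg)\int_{\mathcal C}dy\int_\OO dk\;f(ky)\,\FF(kyg).
\]
Apply Eq.~(\ref{exact}) to the inner integral, with $R=R(yg,u)$. By (ii), only $u\in\Omega$ contribute. The $h$ integral runs over the set $\mathcal E\subset H$ on which all the $2\times2$ blocks of $hR$ are non-real, and its value depends on $u$ only through $uH$. For almost every $y$ all the $t_j(yg,u)$ are positive. By Eq.~(\ref{ell}), the measure of $\mathcal E$ is then the fraction of the coset on which $s_J(yg,u)<0$, the inequality being componentwise. Therefore
\beq
\label{rice}
(\alpha*\nu)(\FF)=\int\nu(dg)\int_{\mathcal C}dy\int_\Omega du\;\one\{s_J(yg,u)<0\}\;I(y,g,u),
\eeq
where $I$ is the {\it average} over $h\in\mathcal E$ of $f(uh(yg\cdot u)^{-1}y)\,\Psi(hR)\,\FF(hR)$.

The function $I$ is bounded, and multiplication by $y\in\mathcal C$ changes the $s_i$ and $t_j$ by bounded amounts. So the integrand vanishes unless $s_J(g,u)<C$. Over the unit cubes of this region $w^{-1}=e^{\sum s_j/2}$ is summable. Replacing $\nu$ by $\nu*\mu_K$ and using Eq.~(\ref{upper}) gives
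\beq
\label{apriori}
(\alpha*\nu*\mu_K)(\GG)\le C_\alpha\|\nu\|\,(1+K)^{-l/2}\rho^K .
\eeq

Now take $\nu=\mu_K$ in Eq.~(\ref{rice}), and measure contributions in units of $K^{-l/2}\rho^K$. By the same summation, the region $|s_J(g,u)|>L$ contributes $O(e^{-L/2})$. By Eq.~(\ref{negl}), up to a further $o(1)$ we may assume that all the $t_j$, and all the $s_i$ with $i\notin J$, exceed $L'$. Keep $L$ fixed and let $L'$ be large. The ratios $\lambda'/\lambda$ are then small, so $\Psi(hR)$ is close to $1$ on $\mathcal E$. The normalized block of $R$ at $j$, multiplied by a rotation through $\psi$, has half trace
\[
\cosh(s_j/2)\cos\psi+\tfrac12\xi_j\sin\psi,\qquad\xi_j^2=2(\cosh t_j-\cosh s_j).
\]
Here $s_j$ is bounded and $|\xi_j|$ is large. The half trace therefore lies in $(-1,1)$ on two short antipodal arcs, near $\psi=0$ and $\psi=\pi$. There it equals the cosine of the argument of the pair, and on each arc it is nearly uniformly distributed. Hence, uniformly as $L'\to\infty$,
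\[
I-\frac{\bar\FF}{\#Z}\sum_{z\in Z}f\bigl(uz(yg\cdot u)^{-1}y\bigr)\to0 .
\]
Letting $K$, $L'$ and $L$ tend to infinity in this order, we may replace $I$ by this sum throughout Eq.~(\ref{rice}). Substitute $y=kRv^{-1}$, where $v=g\cdot u$ and $R$ is now the variable of integration. This gives
\begin{gather*}
K^{l/2}\rho^{-K}(\alpha*\mu_K)(\FF)=\bar\FF\int\Phi(u,g\cdot u,s_J)\,d\mm_K+o(1),\\
\Phi(u,v,x)=\frac{e^{\sum x_j/2}}{\#Z}\sum_{z\in Z}\int\one\{x+s_J(R,1)<0\}\,f(uzRv^{-1})\,dR .
\end{gather*}
This $\Phi$ is continuous, is at most $Ce^{\sum x_j/2}$, and vanishes unless $x<C$. It is $Z$-invariant in $v$, since conjugation by $z$ preserves $dR$ and the diagonal of $R$. So Eq.~(\ref{llt}) applies. Integration over $x$ produces the factor $2^lw(R,1)$, and thus $\int\Phi\,dx$ is $2^l$ times the kernel of $T_{\alpha,0}$ at $(v,u)$. The main term of Eq.~(\ref{llt}) is then $2^l\kappa\,\mbox{tr}(\Pi_KT_{\alpha,0})$. Since $\|T^m-T_{\alpha,0}\|\le\eps\rho^m$,
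\beq
\label{lead}
(\alpha*\mu_K)(\FF)=2^l\kappa\,\bigl(\bar\FF N_{K+m}+O(\eps)+o(1)\bigr)K^{-l/2}\rho^{K+m},
\eeq
where the constant in $O(\eps)$ does not depend on the splitting.

It remains to bound $\beta*\mu_K$. Fix one splitting $\mu_{m_0}=\alpha_0+\beta_0$ with $\|\beta_0\|\le\rho^{m_0}/2$, and let $r=\lfloor K/m_0\rfloor$. Then
\[
\beta*\mu_K=\sum_{i=0}^{r-1}\beta*\mu_{K-(i+1)m_0}*\alpha_0*\beta_0^{*i}+\beta*\mu_{K-rm_0}*\beta_0^{*r}.
\]
Eigenvalues are unchanged by a cyclic permutation of the factors. So Eq.~(\ref{apriori}) applies to the $i$th term, with $\alpha_0$ and $\nu=\beta_0^{*i}*\beta$. The last term is bounded by its mass. Altogether
\beq
\label{rest}
(\beta*\mu_K)(\GG)\le C\|\beta\|\rho^K\Bigl(2^{-r}+\sum_{i<r}\frac{2^{-i}}{(1+K-(i+1)m_0)^{l/2}}\Bigr)\le C\eps\,K^{-l/2}\rho^{K+m},
\eeq
with $C$ independent of $\eps$. Add this to Eq.~(\ref{lead}) and let $\eps\to0$. The difference between $q_J^{(K)}$ and $\mu_K(\GG)$ is at most $\delta_K$. Since $\delta_K$ is submultiplicative, Eq.~(\ref{hyp}) makes it exponentially smaller than $\rho^K$. As $2^l\kappa=\prod_j(2/\pi\sigma_j^2)^{1/2}$, this proves Eq.~(\ref{main}) and statement (c).

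The first part of Eq.~(\ref{cor}) follows by summing over $J$. For the second, $n-E^{(K)}_n=2\sum_J|J|q^{(K)}_J$. If $J$ occurs for a given parity, so does $\{j\}$ for each $j\in J$, as one sees by perturbing the scalar blocks of $g'$. By Eq.~(\ref{gamma}), $\gamma_{\{j\}}\le\gamma_J$. The patterns with a single pair therefore dominate.

As a first example, suppose that $X_1u$ has the law of $X_1$ for all $u\in\OO$. The constant function is then the dominant eigenfunction of $T_\ta$, and $\rho(\ta)$ is an average over a single matrix. For the Ginibre ensemble
\beq
\rho(\ta)=\prod_{j\in J}\frac{|\Gamma(b_j+i\ta_j/2)|^2}{\Gamma(b_j+\frac14)\,\Gamma(b_j-\frac14)},\qquad\sigma_j^2=\tfrac12(\ln\Gamma)''(b_j),\qquad b_j=\frac{2n-2j+1}{4}.
\eeq
At $\ta=0$ the factors increase with $b_j$, so the dominant pattern is $\{1,3,\ldots,2l-1\}$. For $n=2$ the rate is $e^{-\gamma}=\Gamma(3/4)^2/\sqrt\pi=0.847\ldots$. This can be compared with the exact values computed in \cite{F}, where the ratio of successive values of $1-p^{(K)}_{2,2}$, up to $K=16$, was found to be about $0.82$ and slowly rising. At $K=15$, Eq.~(\ref{main}) gives $0.847\sqrt{K/(K+1)}\approx0.82$.

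It is natural to ask whether Eq.~(\ref{hyp}) can be dropped, at least for laws with an absolutely continuous component. It cannot, and the inequality must be strict. Take $n=3$. Let each factor be Ginibre with probability $\eps$, and otherwise let it be
\[
\begin{pmatrix}k&\mathbf b\\0&1\end{pmatrix},
\]
where $k$ is a uniform plane rotation and $\mathbf b$ is an independent isotropic stable vector of index $1/8$. Both $\{1\}$ and $\{2\}$ are admissible, and $p^{(K)}_{3,1}\ge(1-\eps)^K=\delta_K$. A product $P'_r$ of $r$ factors of the second kind has the same form, with a vector $\mathbf b_r$ distributed as $r^8\mathbf b$. Its singular values are $a,1,1/a$ with $|\mathbf b_r|\le a\le1+|\mathbf b_r|$, so $W=a^{-1/2}$ for either pattern. Thus $\br W(P'_r)\kt\ge cr^{-4}$, and $e^{-\gamma_J}\ge1-\eps$.

For the reverse inequality put $F(g)=\int_\OO w(g,u)\,du$. By Eq.~(\ref{compare}), $\br F(P'_r)\kt\le C\br|\mathbf b_r|^{-1/4}\kt\le Cr^{-2}$, so $\Sigma=\sum_{r\ge0}\br F(P'_r)\kt$ is finite. The orthogonal factor of a Ginibre matrix $X$ is Haar distributed and independent of the triangular one. Hence $\br F(gXg')\kt=\br F(X)\kt F(g)F(g')\le F(g)F(g')$. Summing over the positions of the Ginibre factors gives
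\[
\sum_{K\ge0}(1-\eps)^{-K}\br F(P_K)\kt\le\sum_{r\ge0}\Bigl(\frac{\eps}{1-\eps}\Bigr)^r\Sigma^{r+1},
\]
which is finite for small $\eps$. As $F\ge cW$, this gives $e^{-\gamma_J}=1-\eps$. So $\delta_K=e^{-\gamma_JK}$ for every $K$, and $p^{(K)}_{3,1}\ge e^{-\gamma_JK}$, which is incompatible with Eq.~(\ref{main}).

For a purely singular law even the rate can be different. Let the factor be $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ with probability $\eps<1/2$ and $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ otherwise. Up to sign these generate the free product $\mathbb Z_2*\mathbb Z$. A product with non-real eigenvalues has finite order, so it contains no factor of the second kind. Its probability is $\eps^K$ for odd $K$ and zero for even $K$, whereas $e^{-\gamma_J}\ge1-\eps$.

In summary, the distribution of the number of real eigenvalues of a long product has been determined to leading order for every law with a density, in every fixed dimension. The rate depends on the law, through the mean square root of ratios of adjacent singular values. The factor $K^{-1/2}$ for each complex pair and the uniform law of the cosines do not. In general $\gamma_J$ and $\sigma_j$ come from an eigenvalue problem and are not given in closed form, and no uniformity in $n$ is claimed. For purely singular laws the last example shows that the algebraic structure of the support matters, and the exact rate is not determined here.

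\end{document}
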